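\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{con}[thm]{Construction}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\P{\mathbb P}
\def\O{\mathcal O}
\def\phi{\varphi}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Losev-Manin moduli spaces of type $B$]
{On a normal form for pointed chains and the Losev-Manin moduli spaces of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Batyrev and Blume showed that the toric variety $X(B_n)$ of the root
system $B_n$ is a fine moduli space of pointed chains of projective lines
with involution, with universal family $X(B_{n+1})\to X(B_n)$. We give a
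short proof of this theorem over arbitrary base schemes. One vanishing
statement yields a normal form for families of chains, and the free
parameters of the normal form are the coordinates of a toric chart.
The theorem of Losev and Manin for type $A$ is not assumed; it follows
from the same argument.
\end{abstract}

\maketitle

\section*{Introduction}

Stable $n$-pointed chains of projective lines have a fine moduli space
$\overline L_n$, constructed by Losev and Manin \cite{LM00}. It is the
variety $X(A_{n-1})$, where $X(R)$ denotes the toric variety defined by the
Weyl chambers of a root system $R$. Batyrev and Blume found the counterpart
in type $B$. Their $B_n$-curves are stable chains with an involution that
exchanges the two ends, fixes one marked point and pairs off $2n$ others.
Their main theorem \cite[Thm.\ 4.1]{BB11b} states that $X(B_n)$ is a fine
moduli space of $B_n$-curves, with universal family $X(B_{n+1})\to X(B_n)$.
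Here we give a short proof, valid over $\Z$ and for all base schemes.

The original proof builds on \cite{BB11a}. It describes a morphism to
$X(B_n)$ by $n^2$ morphisms to $\P^1$, one for each positive root, with an
equation for each relation $\alpha+\beta=\gamma$. These data are extracted
from a curve by contracting it onto curves with two marked points, and
four families of equations are verified by contracting it onto curves with
three. One must also show that all such data come from curves and that the
two constructions are mutually inverse. Other approaches start from a
larger moduli space. One can work inside $\overline L_{2n+1}$
(cf.\ \cite[Rem.\ 4.2]{BB11b}), but this presupposes the theorem for type
$A$, proved by the above method in \cite{BB11a} and by an induction in the
manner of Knudsen \cite{Kn83} in \cite{LM00}. Over $\C$, moduli spaces of
curves with an automorphism of any order $r\geq2$ are constructed inside
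Hassett spaces in \cite{CDHLR21} and identified with wonderful
compactifications in \cite{CDLR22}; the case $r=2$ gives $X(B_n)$.

Our proof rests on the observation that there are no relations to verify
if one lists the marked points in their order along the chain and compares
only neighbours. Such a listing exists locally on the base. Each marked
point $s_k$ determines a morphism $f_k$ from the curve to $\P^1$, and the
curve is cut out in a product of projective lines by the equations
\[f_k=t_kf_{k-1},\]
where the $t_k$ are arbitrary functions on the base. An involution forces
the sequence of the $t_k$ to be a palindrome. So ordered $B_n$-curves are
parametrised by $\A^n$. This is the chart of $X(B_n)$ for one Weyl chamber,
and the $t_k$ are the characters of the simple roots. The existence of the
$f_k$, their uniqueness and the equations between them all follow from
lemma \ref{le:vanishing}. Uniqueness then takes care of the involution and
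of the gluing. We need neither the description of the functor of $X(R)$,
nor a theory of contractions, nor any previously constructed moduli space.

Several ingredients are known. The morphisms $f_k$ and bilinear equations
between them are due to Batyrev and Blume \cite[3.3]{BB11a},
\cite[Prop.\ 3.7]{BB11b}, and the construction of such morphisms by
cohomology and base change is Knudsen's method. The standard chain of
section \ref{sec:normal} is the familiar model of an expanded degeneration
(\cite{Li01}, \cite{ACFW13}). The correspondence between chambers and
orderings of the marked points goes back to \cite{LM00}; see \cite{Na23}
for its tropical form. The contribution of this paper is the reduction of
the theorem to the normal form, and the direct proof of that normal form.

\medskip

{\bf Outline of the paper.} Section \ref{sec:chains} recalls the moduli
problem and constructs the morphisms $f_k$. The normal form is proved in
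section \ref{sec:normal} and recognised in the morphism
$X(B_{n+1})\to X(B_n)$ in section \ref{sec:univ}. The theorem follows in
section \ref{sec:moduli}. Section \ref{sec:AC} lists the changes needed for
types $A$ and $C$. Section \ref{sec:fp} settles a finiteness question
which arises only over non-noetherian bases.

\section{Pointed chains and their coordinates}
\label{sec:chains}

\begin{defi}
A {\sl chain} over an algebraically closed field is a nodal curve with
components $C_1,\ldots,C_l\cong\P^1$, in which consecutive components meet
in one point and other pairs are disjoint, together with distinct smooth
points $s_-\in C_1$ and $s_+\in C_l$. We say that $C_r$ comes {\sl before}
$C_{r'}$ if $r<r'$.

An {\sl $A_m$-curve} over a scheme $Y$ is a flat proper morphism $C\to Y$
with sections $s_-,s_+,s_0,\ldots,s_m$ such that every geometric fibre is a
chain, the {\sl marked points} $s_0,\ldots,s_m$ are smooth points of it
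different from $s_\pm$, and each of its components contains a marked
point. Marked points may coincide.
\end{defi}

\begin{defi}
A {\sl $B_n$-curve} over $Y$ is an $A_{2n}$-curve, with marked points
numbered $s_{-n},\ldots,s_n$, together with an involution $I$ of $C$ over
$Y$ such that $I\circ s_-=s_+$ and $I\circ s_i=s_{-i}$ as morphisms
$Y\to C$. Isomorphisms of $A_m$- or $B_n$-curves are isomorphisms over $Y$
which respect all the data.
\end{defi}

These are the curves of \cite[section 1]{BB11b}, where $s_{\pm i}$ is
written $s_i^\pm$. In a geometric fibre $I$ reverses the order of the
components and fixes the smooth point $s_0$, so the length is odd and
$s_0$ lies on the middle component.

An $A_m$-curve is of finite presentation over $Y$. This is clear for
locally noetherian $Y$, and is lemma \ref{le:fp} in general. Hence the
sections lie in the smooth locus, and their images are relative effective
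Cartier divisors, which we denote by the same letters. We use two standard
facts about flat proper $Y$-schemes of finite presentation.
\begin{itemize}
\item[(F1)] If all cohomology groups of a line bundle vanish on every
geometric fibre, then they vanish on the total space. Indeed, the derived
direct image is perfect and commutes with base change
\cite[Tag 0B91]{SP}, so it is zero.
\item[(F2)] A $Y$-morphism between two such schemes is an isomorphism if
it is so on every geometric fibre \cite[(17.9.5)]{EGA}.
\end{itemize}

We identify the point $(a:b)$ of $\P^1$ with $a/b$. For morphisms $f=(a:b)$
and $f'=(a':b')$ from a $Y$-scheme to $\P^1$ and for $t\in\O(Y)$, we put
$1/f=(b:a)$ and write
\[f'=tf\qquad\text{for the equation}\qquad a'b=t\,ab'.\]
This is the same equation as $1/f=t\,(1/f')$. On the open set where
$f\neq\infty$, it says that $f'$ is the regular function $tf$.

For the rest of this section $C\to Y$ is an $A_m$-curve.

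\begin{lemma}\label{le:vanishing}
For each marked point $s_i$, all cohomology groups of $\O_C(s_i-s_--s_+)$
vanish.
\end{lemma}
\begin{proof}
By (F1) we may work on a geometric fibre. A section of $\O_C(s_i)$ is
constant on each component not containing $s_i$. If it vanishes at $s_-$
and $s_+$, these constants are zero. On the remaining component it is then
a rational function with two zeros and at most one simple pole, so it is
zero. Thus $H^0=0$. A line bundle of degree $-1$ on a curve of arithmetic
genus $0$ has Euler characteristic $0$, so $H^1=0$ too.
\end{proof}

\begin{lemma}\label{le:coord}
For each marked point $s_i$ there is exactly one morphism
$f_i\colon C\to\P^1$ such that
\[f_i\circ s_-=0,\qquad f_i\circ s_+=\infty,\qquad
f_i^{-1}(1)=s_i\ \text{ as subschemes.}\]
In a geometric fibre, $f_i$ is an isomorphism on the component containing
$s_i$, is $0$ on the components before it and is $\infty$ on those after it.
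\end{lemma}
\begin{proof}
A morphism with $f_i^{-1}(1)=s_i$ is the same as a pair $(a:b)$ of
generating sections of $\O_C(s_i)$ such that $a-b$ is the canonical section
$1$. The other two conditions say that $a$ has the value $0$ along $s_-$
and $1$ along $s_+$. By lemma \ref{le:vanishing}, restriction to $s_-$ and
$s_+$ is a bijection $H^0(C,\O_C(s_i))\to\O(Y)^2$, so there is exactly one
such $a$. That $a$ and $a-1$ generate can be checked on geometric fibres.
There $1$ generates away from $s_i$, and $a$, being non-constant, has a pole
at $s_i$. The last assertion holds because $f_i$ has degree $1$ on the
component of $s_i$ and degree $0$ on the others.
\end{proof}

By uniqueness, the $f_i$ are compatible with isomorphisms and base change.

\begin{lemma}\label{le:relation}
If $t=f_j\circ s_i$ is nowhere $\infty$, so that $t\in\O(Y)$, then
$f_j=tf_i$.
\end{lemma}
\begin{proof}
Write $f_i=(a_i:b_i)$ and $f_j=(a_j:b_j)$ as above. The section
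$a_jb_i-t\,a_ib_j$ of $\O_C(s_i+s_j)$ vanishes along $s_-$, where
$a_i=a_j=0$, along $s_+$, where $b_i=b_j=0$, and along $s_i$, where
$a_i=b_i$ and $a_j=tb_j$. These three divisors are disjoint. So it is a
section of $\O_C(s_j-s_--s_+)$, and is zero by lemma \ref{le:vanishing}.
\end{proof}

\section{The normal form}
\label{sec:normal}

\begin{defi}
An $A_m$- or $B_n$-curve is {\sl ordered} if, in every geometric fibre and
for all $k$, the component of $s_{k-1}$ equals or comes before that of $s_k$.
\end{defi}

By lemma \ref{le:coord} this means that the morphisms
$f_k\circ s_{k-1}\colon Y\to\P^1$ are nowhere $\infty$. In particular, for
any curve the points of $Y$ with ordered fibre form an open set.

\begin{con}\label{con:standard} (The standard chain.)
For $t=(t_1,\ldots,t_m)\in\O(Y)^m$ let $Z(t)\subseteq(\P^1)^{m+1}_Y$ be the
closed subscheme defined, in terms of the projections $z_0,\ldots,z_m$, by
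\[z_k=t_kz_{k-1}\qquad(1\leq k\leq m).\]
Where $z_k\neq\infty$, the equations to the right of $z_k$ just express
the later coordinates as $z_j=t_{k+1}\cdots t_j\,z_k$. Where $z_k\neq0$,
those to the left just express the earlier ones as
$1/z_j=t_{j+1}\cdots t_k/z_k$. So the subscheme $z_k=1$ is a section, which
we call $s_k$. We put $s_-=(0,\ldots,0)$ and $s_+=(\infty,\ldots,\infty)$.

The same elimination describes the following open subschemes, where
$1\leq k\leq m$:
\begin{equation}\label{eq:charts}
\begin{aligned}
\{z_0\neq\infty\}&\cong\A^1_Y&&\text{via }z_0,\\
\{z_{k-1}\neq0,\ z_k\neq\infty\}&\cong\{pq=t_k\}\subset\A^2_Y
&&\text{via }(p,q)=(1/z_{k-1},z_k),\\
\{z_m\neq0\}&\cong\A^1_Y&&\text{via }1/z_m.
\end{aligned}
\end{equation}
They cover $Z(t)$, as one sees by looking for the first coordinate
different from $\infty$. Hence $Z(t)$ is flat over $Y$ and its geometric
fibres are nodal curves.

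To describe such a fibre, divide $\{0,\ldots,m\}$ into {\sl blocks} by
cutting between $k-1$ and $k$ whenever $t_k=0$. Within a block the
coordinates are nonzero multiples of each other, and at a cut the equation
says that $z_{k-1}=\infty$ or $z_k=0$. So the fibre consists of one line
$L_P$ for each block $P$. On $L_P$ the coordinates of earlier blocks are
$\infty$, those of later blocks are $0$, and each $z_k$ with $k\in P$ is an
isomorphism onto $\P^1$. Therefore $Z(t)$ is an ordered $A_m$-curve.
\end{con}

\begin{prop}\label{prop:normal}
For an ordered $A_m$-curve $C$ over $Y$ there is exactly one pair
$(t,\phi)$ consisting of $t\in\O(Y)^m$ and an isomorphism of $A_m$-curves
$\phi\colon C\to Z(t)$. It is given by
\[t_k=f_k\circ s_{k-1},\qquad\phi=(f_0,\ldots,f_m).\]
\end{prop}
\begin{proof}
On $Z(t)$ the morphism $z_k$ satisfies the conditions of lemma
\ref{le:coord}, and $z_k\circ s_{k-1}=t_k$. This proves uniqueness.

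Conversely, define $t$ and $\phi$ by these formulas. By lemma
\ref{le:relation}, $\phi$ maps $C$ into $Z(t)$, and it respects the
sections. In a geometric fibre, $t_k=0$ if and only if $s_{k-1}$ and $s_k$
lie on different components. Since the fibre is ordered and each component
contains a marked point, the components correspond in order to the blocks.
By lemma \ref{le:coord}, $\phi$ maps the component belonging to $P$
isomorphically onto $L_P$. Both curves are obtained by gluing consecutive
components transversally at one point, so $\phi$ is an isomorphism on the
fibre. Now apply (F2).
\end{proof}

For $t\in\O(Y)^n$ let $Z_B(t)=Z(t_n,\ldots,t_1,t_1,\ldots,t_n)$, with
coordinates and marked points numbered from $-n$ to $n$. Its equations are
\[z_k=t_kz_{k-1}\quad(-n<k\leq n),\qquad\text{where }t_{1-k}=t_k.\]
The substitution $z_k\mapsto1/z_{-k}$ exchanges the equations numbered $k$
and $1-k$. It defines an involution which makes $Z_B(t)$ an ordered
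$B_n$-curve.

\begin{cor}\label{cor:normal}
For an ordered $B_n$-curve $C$ over $Y$ there is exactly one pair
$(t,\phi)$ consisting of $t\in\O(Y)^n$ and an isomorphism of $B_n$-curves
$\phi\colon C\to Z_B(t)$.
\end{cor}
\begin{proof}
Apply proposition \ref{prop:normal} to the underlying $A_{2n}$-curve. The
morphism $1/(f_k\circ I)$ satisfies the conditions that characterise
$f_{-k}$, so $f_k\circ I=1/f_{-k}$. Pulling back $f_k=t_kf_{k-1}$ by $I$
therefore gives $f_{1-k}=t_kf_{-k}$, and evaluation along $s_{-k}$ gives
$t_{1-k}=t_k$. Thus the target of $\phi$ is $Z_B(t_1,\ldots,t_n)$, and
$\phi$ respects the involutions.
\end{proof}

\section{The curve $X(B_{n+1})$ over $X(B_n)$}
\label{sec:univ}

Let $u_1,\ldots,u_n$ be the standard basis of the root lattice
$M(B_n)=\Z^n$, so that the roots are $\pm u_i$ and $\pm u_i\pm u_j$ for
$i\neq j$. Let $v_1,\ldots,v_n$ be the dual basis. We put $u_0=0$ and
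$u_{-i}=-u_i$. The Weyl group $W$ consists of the permutations $w$ of
$\{-n,\ldots,n\}$ with $w(-i)=-w(i)$, and the Weyl chambers are the cones
\[\sigma_w=\{u_{w(-n)}\geq\ldots\geq u_{w(0)}\geq\ldots\geq u_{w(n)}\}\]
in the dual space. They define the toric variety $X(B_n)$ over $\Z$, an
integral separated scheme. We write $x^\alpha$ for the character of
$\alpha\in M(B_n)$. The simple roots $u_{w(k-1)}-u_{w(k)}$,
$1\leq k\leq n$, of $\sigma_w$ form a basis of $M(B_n)$, so $X(B_n)$ is
covered by the charts
\[U_w=\Spec\Z[t_1,\ldots,t_n],\qquad t_k=x^{u_{w(k-1)}-u_{w(k)}}.\]
The formula for $t_k$ makes sense for $-n<k\leq n$ and gives $t_{1-k}=t_k$.

\begin{con}\label{con:univ}
Let $\pi\colon X(B_{n+1})\to X(B_n)$ be the toric morphism given by the
inclusion $M(B_n)\subset M(B_{n+1})$, and $I$ the involution given by
$u_{n+1}\mapsto-u_{n+1}$. Let $s_\pm\subset X(B_{n+1})$ be the invariant
divisors of the rays through $\pm v_{n+1}$. For $-n\leq i\leq n$ let $s_i$
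be the closure of the subtorus $x^{u_{n+1}+u_i}=1$.
\end{con}

These are the data of \cite[Constr.\ 3.1]{BB11b}, where $s_i$ appears as the
image of the toric morphism given by the projection along $u_{n+1}+u_i$.

\begin{prop}\label{prop:univ}
For each $w\in W$ there is an isomorphism
$\pi^{-1}(U_w)\cong Z_B(t_1,\ldots,t_n)$ over $U_w$ which respects $I$ and
$s_\pm$ and takes $s_{w(k)}$ to $s_k$. In particular, construction
\ref{con:univ} defines a $B_n$-curve over $X(B_n)$.
\end{prop}
\begin{proof}
By symmetry we may assume that $w$ is the identity. Put $u=-u_{n+1}$ and
$z_k=x^{u-u_k}$, so that $z_k=t_kz_{k-1}$. The preimage of $\sigma_w$ is
the union of the $2n+2$ Weyl chambers of $B_{n+1}$ obtained by inserting
$u$ into the sequence $u_{-n}\geq\ldots\geq u_n$, and $\pi^{-1}(U_w)$ is
the union of their charts. Inserting $u$ between $u_{k-1}$ and $u_k$
replaces the simple root $u_{k-1}-u_k$ by $u_{k-1}-u$ and $u-u_k$.
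Inserting it at the beginning or at the end adds the simple root
$u-u_{-n}$ or $u_n-u$. So the coordinate rings of these charts are
\[\Z[t][z_{-n}],\qquad
\Z[t][1/z_{k-1},z_k]\cong\Z[t][p,q]/(pq-t_k),\qquad
\Z[t][1/z_n].\]
They are the rings of the charts (\ref{eq:charts}) of $Z_B(t)$. On either
side every chart is integral and contains the torus
$\Spec\Z[t_1^{\pm1},\ldots,t_n^{\pm1},z_0^{\pm1}]$ as a dense open
subscheme, and the isomorphisms of charts are the identity on it. As both
schemes are separated, these isomorphisms glue, and so do their inverses.

The involution $I$ sends $z_k$ to $x^{-u-u_k}=1/z_{-k}$. The divisors $s_-$
and $s_+$ are $\{z_{-n}=0\}$ in the first chart and $\{1/z_n=0\}$ in the
last. Finally, the section $\{z_k=1\}$ of $Z_B(t)$ is closed and integral
and meets the torus in the subtorus $x^{u_{n+1}+u_k}=1$, so it is $s_k$.
\end{proof}

\section{$X(B_n)$ as moduli space of $B_n$-curves}
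\label{sec:moduli}

\begin{thm}[Batyrev--Blume]\label{thm:main}
For every $B_n$-curve $C$ over a scheme $Y$ there is exactly one pair
$(g,\phi)$ consisting of a morphism $g\colon Y\to X(B_n)$ and an
isomorphism of $B_n$-curves $\phi\colon C\to g^*X(B_{n+1})$. Hence $X(B_n)$
is a fine moduli space $\overline L_n^{0,\pm}$ of $B_n$-curves, and
$X(B_{n+1})\to X(B_n)$ is the universal family.
\end{thm}
\begin{proof}
For $w\in W$ let $Y_w\subseteq Y$ be the open set over which $C$ is ordered
when its marked points are listed as $s_{w(-n)},\ldots,s_{w(n)}$. These sets
cover $Y$. Indeed, in a geometric fibre choose from each pair $s_i,s_{-i}$
a point whose component does not come before the middle one, and list the
chosen points along the chain as $s_{w(1)},\ldots,s_{w(n)}$. As $I$ reverses
the chain, the whole list is then in order.

For the curve of construction \ref{con:univ} over $X=X(B_n)$ we claim that
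$X_w=U_w$. By proposition \ref{prop:univ} we have $U_w\subseteq X_w$, and
the functions $f_{w(k)}\circ s_{w(k-1)}$, $1\leq k\leq n$, define a
morphism $X_w\to\A^n=U_w\subseteq X$ which is the identity on $U_w$. Since
$X$ is integral and separated, this morphism is the inclusion of $X_w$.
This proves the claim.

Suppose now that $Y=Y_w$. In any pair $(g,\phi)$ the morphism $g$ must
factor through $X_w=U_w$. A morphism $g\colon Y\to U_w$ is an element
$t\in\O(Y)^n$, and $g^*X(B_{n+1})$ is $Z_B(t)$ after renumbering by $w$. So
in this case the theorem is corollary \ref{cor:normal}. In general we
obtain a unique pair over every open subset of each $Y_w$. These pairs
agree on overlaps by uniqueness, and glue to a unique pair over $Y$.
\end{proof}

The description of the boundary (cf.\ \cite[Prop.\ 3.9]{BB11b}) can be read
off from the normal form.

\begin{cor}
Let $v$ lie in the relative interior of a cone of the fan of $X(B_n)$.
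Over the corresponding torus orbit, the component of $s_i$ comes before
that of $s_j$ if and only if $\langle u_i,v\rangle>\langle u_j,v\rangle$.
In particular, the reducible curves are exactly those over the torus
invariant divisors.
\end{cor}
\begin{proof}
Choose $w$ with $v\in\sigma_w$. On the orbit, $t_k$ is zero if
$\langle u_{w(k-1)}-u_{w(k)},v\rangle>0$ and is a unit otherwise. This
determines the blocks of construction \ref{con:standard}.
\end{proof}

\section{Root systems of type $A$ and $C$}
\label{sec:AC}

The same proof gives the corresponding theorems for types $A$ and $C$.
We list the changes.

\medskip\noindent
{\bf\boldmath Type $A$} (\cite{LM00}, \cite[Thm.\ 3.19]{BB11a}).
The roots of $A_n$ are the differences of independent vectors
$u_0,\ldots,u_n$, and $A_{n+1}$ is obtained by adding one more vector $u$.
The chambers correspond to all orderings of these vectors, and the simple
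roots are the differences of neighbours. Omit the involution in sections
\ref{sec:univ} and \ref{sec:moduli}, and use $Z(t)$ and proposition
\ref{prop:normal} in place of $Z_B(t)$ and corollary \ref{cor:normal}. It
follows that $X(A_{n+1})\to X(A_n)$ is the universal $A_n$-curve.

\medskip\noindent
{\bf\boldmath Type $C$} (\cite[Thm.\ 6.15]{BB11b}).
A $C_n$-curve is an $A_{2n-1}$-curve with marked points
$s_{\pm1},\ldots,s_{\pm n}$ and an involution exchanging $s_-$ with $s_+$
and $s_i$ with $s_{-i}$. The proof of corollary \ref{cor:normal} gives the
normal form $Z(t_n,\ldots,t_2,t_1,t_2,\ldots,t_n)$. Deleting $u_0$ from the
sequence $u_{w(-n)},\ldots,u_{w(n)}$ leaves as differences of neighbours
the simple roots of $C_n$, in the same palindromic arrangement. The family
of \cite[Constr.\ 6.11]{BB11b} is defined in $(\P^1)^{2n}_{X(C_n)}$ by the
equations $z_j=x^{u_i-u_j}z_i$, each imposed where its coefficient is
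regular. Over the chart of a chamber the equations for neighbours imply
the others, by lemma \ref{le:relation} applied to the standard chain. This
replaces proposition \ref{prop:univ}, and the proof of theorem
\ref{thm:main} shows that the family is universal.

\section{Non-noetherian base schemes}
\label{sec:fp}

Finite presentation is often part of the definition of a family of curves.
In \cite{BB11b} only flatness and properness are required, so we show that
it is automatic. The proof uses none of the preceding results. Besides the
openness of flatness, smoothness and ampleness in finitely presented proper
families, it uses two general facts.
\begin{itemize}
\item[(F3)] A proper scheme over an affine base is a directed limit of
proper schemes of finite presentation, with closed immersions as
transition maps \cite[Tag 09ZR]{SP}.
\item[(F4)] If $C'\to Y$ is of finite presentation and a quasi-coherent
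$\O_{C'}$-module of finite type is flat over $Y$ at $x$, then its stalk at
$x$ is finitely presented over $\O_{C',x}$ \cite[I, 3.4.1]{RG71}.
\end{itemize}

\begin{lemma}\label{le:fp}
Every $A_m$-curve $C\to Y$ is of finite presentation.
\end{lemma}
\begin{proof}
We may assume that $Y$ is affine and work near a point $y$. By (F3), $C$ is
a closed subscheme of a proper $Y$-scheme $C'$ of finite presentation. As
the fibres over $y$ are noetherian, we can choose $C'$ with $C'_y=C_y$. Let
$\mathscr J$ be the ideal of $C$ in $C'$. If $C'_{y'}=C_{y'}$ for a point
$y'$, then $\mathscr J_x=0$ for all $x\in C'_{y'}$. Indeed,
$\mathscr J_x\otimes k(y')=0$ by flatness of $C$, and $\mathscr J_x$ is
finitely generated by (F4), so Nakayama's lemma applies.

In particular $C'$ is flat along $C'_y$, and smooth of relative dimension
$1$ at the points $s_i(y)$. After shrinking $Y$ we may assume that $C'$ is
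flat, that the $s_i$ are relative Cartier divisors on it, and that
$\O_{C'}(s_0+\ldots+s_m)$ is ample with Hilbert polynomial $(m+1)d+1$ on
every fibre, as it is over $y$. The closed subscheme
$C_{y'}\subseteq C'_{y'}$ has the same Hilbert polynomial, since it is a
curve of arithmetic genus $0$ on which this bundle has degree $m+1$. So
$C_{y'}=C'_{y'}$ for all $y'$. Hence $\mathscr J=0$ and $C=C'$.
\end{proof}

\end{document}
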